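\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\drar}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{A direct proof of the boundedness of elliptic Calabi--Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E30, 14J32; Secondary: 14D06, 14J27.}

\begin{document}

\begin{abstract}
We give a short proof that elliptic Calabi--Yau 4-folds form a bounded family, with no exception for those of product type. The proof bounds the support of an ample divisor and leaves its coefficients free. It assumes no case of the Morrison--Kawamata cone conjecture and no earlier boundedness result for elliptic fibrations.
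\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety with trivial canonical class has no preferred polarization, and this makes it hard to decide whether Calabi--Yau varieties of a given dimension fit into finitely many algebraic families. Most of what is known concerns fibered varieties. Gross \cite{Gro94} bounded elliptic Calabi--Yau 3-folds up to birational equivalence. His theorem was extended to higher dimensions in \cite{DCS21,BDCS24} for fibrations with a rational section, and then in general by Engel, Filipazzi, Greer, Mauri, and Svaldi \cite{EFGMS}.

To bound the varieties themselves, one has to control all the Calabi--Yau models in each birational class. This is usually done through the Morrison--Kawamata cone conjecture. Filipazzi, Hacon, and Svaldi \cite{FHS} used its relative version to bound elliptic Calabi--Yau 3-folds. Filipazzi and Xu \cite{FX26} bounded the elliptic Calabi--Yau 4-folds that are not of product type, as well as some that are. They bound the bases by applying known cases of the conjecture in families, and then invoke \cite[Theorem~A]{EFGMS} and \cite[Theorem~6.18]{FHS}.

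Recently, Xu \cite{Xu26} bounded all rationally connected klt log Calabi--Yau 3-folds of fixed index. His proof is an induction on dimension and Picard number that establishes the cone conjecture for these pairs at the same time. Inserting this result into the argument of \cite{FX26} removes the restriction on product type.

The purpose of this note is to reach the same conclusion directly.

\begin{theorem}[cf.~Theorem~\ref{thm:main}]\label{intro:main}
The set of elliptic Calabi--Yau 4-folds is bounded.
\end{theorem}

Our definitions are those of \cite{FX26}: the 4-folds have canonical singularities, need not be $\QQ$-factorial, and need not have a section. Thus Theorem~\ref{intro:main} contains \cite[Theorems~1.1 and~4.1]{FX26}. Our contribution is the proof, which uses no result of \cite{EFGMS,FHS,FX26,Xu26}. Its inputs from birational geometry are the standard minimal model program and the four theorems stated in \S\ref{sec:inputs}.

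\subsection{Additional results}

The proof divides into two independent statements.

\subsubsection{Rationally connected 3-folds}
The first contains \cite[Theorem~1.4]{Xu26} in dimension at most 3. Adding an arbitrary ample class to the statement is what makes the induction short.

\begin{theorem}[cf.~Theorem~\ref{thm:bases}]\label{intro:bases}
Fix $N\geq 1$. Let $(Z,B)$ be a rationally connected klt pair with $\dim Z\leq 3$ and $N(K_Z+B)\sim 0$. Then every ample $\QQ$-divisor on $Z$ is $\QQ$-linearly equivalent to some $A'\geq 0$ such that $(Z,\Supp(B+A'))$ lies in a bounded set depending only on $N$.
\end{theorem}

\subsubsection{Elliptic fibrations over bounded bases}
The second holds in every dimension. It takes the place of both \cite[Theorem~A]{EFGMS} and \cite[Theorem~6.18]{FHS}.

\begin{theorem}[cf.~Theorem~\ref{thm:elliptic}]\label{intro:elliptic}
Consider elliptic fibrations $X\to Z$ such that $X$ is canonical, $K_X\sim 0$, and $h^1(X,\OO_X)=h^2(X,\OO_X)=0$. If the bases $Z$ are bounded, then so are the fibrations.
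\end{theorem}

\subsection{Proof strategy}

Suppose that a log Calabi--Yau pair has an effective ample divisor whose \emph{support} is birationally bounded. Whatever the coefficients are, the variety is the canonical model attached to a point in a fixed polytope of boundaries. In relative dimension at most 3, a polytope yields only finitely many models, so the variety is bounded (Proposition~\ref{prop:criterion}). We apply this criterion twice.

On the base, we take an ample divisor $A$ and a minimal model of $K+tA$, where $t$ is the pseudo-effective threshold. This model has a Fano type fibration onto a variety $S$ of smaller dimension, and
\[
tA\sim_\QQ(\text{boundary})+(\text{pullback of an ample divisor on }S)+(\text{contracted divisors}).
\]
Induction and a theorem of Birkar bound the support of the right-hand side birationally.

On the total space, we first bound the order of the generic fiber as a torsor under its Jacobian. It is controlled by the torsion in the cokernel of an integer matrix that depends only on the monodromy. Translations of the generic fiber then move any ample class to one with bounded support.

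Several of these ideas have earlier sources. Finiteness of models over a polytope is due to Shokurov. It is used to prove boundedness in \cite{HX15,MST20} and, in a form close to ours, in \cite[\S5]{JJZ25}; its role in the cone conjecture is developed in \cite{LZ}. Induction along Fano type fibrations comes from \cite{DCS21,BDCS24}, and a decomposition like the one displayed appears for anticanonical surfaces in \cite{EF21}. Our treatment of torsors is a form of Ogg--Shafarevich theory, as in \cite{DG94,Gro94,EFGMS}. In particular, \cite{EFGMS} already combines conditions in codimension one with intersection cohomology and the vanishing of $H^2(X,\OO_X)$. The use of translations goes back to Kawamata \cite{Kaw97}; see also \cite{FHS}.

\section{Preliminaries}

The ground field is $\CC$, and our terminology follows \cite{KM98}. Unless the context indicates otherwise, varieties are normal and projective, and divisors have rational coefficients.

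Let $\varphi\colon W\drar X$ be birational, and let $p$ and $q$ be the maps from a common resolution to $W$ and $X$. For a $\QQ$-Cartier divisor $A$ on $X$, we put $\varphi^*A=p_*q^*A$. We call $\varphi$ a \emph{birational contraction} if every prime divisor of $X$ is also a divisor on $W$.

\subsection{Calabi--Yau varieties}

A \emph{Calabi--Yau variety} is a canonical variety $X$ with $K_X\sim0$, none of whose quasi-\'etale covers has a nonzero reflexive $i$-form with $0<i<\dim X$. Canonical singularities are rational, so Hodge symmetry on a resolution gives $H^i(X,\OO_X)=0$ in the same range. An \emph{elliptic fibration} is a contraction whose general fiber is a curve of genus one.

\subsection{Boundedness}\label{sec:bounded}

A set of varieties, possibly equipped with closed subsets and maps, is \emph{bounded} if each member is isomorphic to a closed fiber of one projective family of such objects over a base $T$ of finite type. For $d$-folds $X$ with a reduced divisor $\Sigma$, this is equivalent, by the theory of Chow varieties, to the existence of very ample divisors $H$ with $H^d$ and $\Sigma\cdot H^{d-1}$ bounded.

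We will often start from a bounded set and prove that some associated objects are bounded. By Noetherian induction, we may then assume that $T$ is irreducible and carries at least one member of the set. We may also replace $T$ by any variety \'etale over it, since the members that are lost lie over a proper closed subset. Hence any finite amount of data on the geometric generic fiber can be extended over $T$. We can further arrange that constructible properties of these data hold on \emph{every} closed fiber. Examples are normality, irreducibility, log smoothness, a given linear equivalence, and relative freeness of a given divisor. We call this procedure \emph{spreading out}. Since $\overline{\CC(T)}$ is abstractly isomorphic to $\CC$, theorems over $\CC$ apply to the geometric generic fiber.

\subsection{Results from the literature}\label{sec:inputs}

The first result is \cite[Theorem~3.4]{SC11}, in the form proved in \cite[\S\S2.2--2.3]{LZ}. The good minimal models that it requires exist by the minimal model program and abundance in dimension at most 3, together with \cite[Theorem~2.12]{HX13}.

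\begin{theorem}\label{thm:geography}
Let $W\to Z$ be a contraction with $W$ smooth and $\dim W-\dim Z\leq3$. Let $\mathcal P$ be a rational polytope of effective $\RR$-divisors $\Theta$ such that $(W,\Theta)$ is klt and $K_W+\Theta$ is pseudo-effective. Then $\mathcal P$ is a finite union of rational polytopes $\mathcal Q$, each having a birational contraction $\psi\colon W\drar Y$ over $Z$ with the following property. For every rational $\Theta\in\mathcal Q$, the divisor $L=\psi_*(K_W+\Theta)$ is $\QQ$-Cartier and semiample over $Z$, and on a common resolution $p^*(K_W+\Theta)-q^*L$ is effective and $q$-exceptional.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Bir24}}]\label{thm:birkar}
Fix $d,r\geq1$ and $\epsilon>0$. Consider $\epsilon$-lc pairs $(Y,\Delta)$ of dimension $d$ whose nonzero coefficients are at least $\epsilon$, together with contractions $g\colon Y\to S$ such that $-K_Y$ is big over $S$ and $K_Y+\Delta\sim_\QQ g^*L$. Assume that $S$ has a very ample divisor $H$ with $H^{\dim S}\leq r$ and $H-L$ ample. Then the set of $(Y,\Supp\Delta)$ is bounded.
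\end{theorem}

\begin{theorem}[{\cite[\S7.5 and Theorem~8.1]{PS09}}]\label{thm:adjunction}
For every $N\geq 1$ there is $N'\geq 1$ with the following property. If $(Y,B)$ is klt, $\dim Y\leq4$, $N(K_Y+B)\sim0$, and $g\colon Y\to S$ is a contraction of relative dimension one, then there is a klt pair $(S,B_S)$ with $N'(K_S+B_S)\sim0$.
\end{theorem}

Here $B_S$ is the discriminant plus $1/N'$ times a general member of the free linear system given by $N'$ times the moduli part. The last assertion follows from the formula $N'(K_Y+B)\sim N'g^*(K_S+B_S)$, because a rational function on $Y$ with vertical divisor comes from $S$.

\begin{theorem}[{\cite[Theorem~3.2]{LP20}; see also \cite[Theorem~14]{KL09}}]\label{thm:rc}
If $X$ is a Calabi--Yau variety and $X\to Z$ is a contraction with $\dim Z<\dim X$, then $Z$ is rationally connected.
\end{theorem}

\section{Main technical results}

\subsection{Ample divisors with bounded support}

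The following criterion places no condition on the coefficients of $A$.

\begin{proposition}\label{prop:criterion}
Fix a rational number $0<\epsilon<1$. Consider a set of data as follows:
\begin{enumerate}
\item[(a)] an $\epsilon$-lc pair $(X,B)$ with $K_X+B\sim_\QQ0$, a contraction $f\colon X\to Z$ of relative dimension at most $3$, and an effective $f$-ample $\QQ$-divisor $A$;
\item[(b)] a birational map $\varphi\colon W\drar X$ such that $g=f\circ\varphi$ is a morphism, and a reduced divisor $\Sigma$ on $W$ containing all $\varphi$-exceptional divisors and the strict transform of $\Supp(B+A)$.
\end{enumerate}
If the triples $(W,\Sigma,g)$ are bounded, then so are the triples $(X,\Supp(B+A),f)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{We make $\varphi$ a birational contraction.}

Condition (b) is preserved if we pass to a higher model of $W$ and add the exceptional divisors to the strict transform of $\Sigma$. Spreading out a log resolution, we may assume that $(W,\Sigma)$ is a fiber of a log smooth family. Write $K_W+B_W=\varphi^*(K_X+B)$. Since $K_X+B\sim_\QQ0$, the sub-pair $(W,B_W)$ is crepant to $(X,B)$. By (a) and (b), $B_W$ is supported on $\Sigma$ and $B_W\leq(1-\epsilon)\Sigma$.

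By \cite[Proposition~2.36]{KM98}, there is a log resolution $W'\to W$ on which the components with positive coefficient in the crepant pullback of $(W,(1-\epsilon)\Sigma)$ are disjoint. We choose it on the geometric generic fiber and spread it out. Every divisor exceptional over $W'$ then has log discrepancy greater than $1$ for $(W,(1-\epsilon)\Sigma)$, hence also for $(X,B)$. So it is not a divisor on $X$. Replacing $W$ by $W'$, we may assume that $\varphi$ is a birational contraction.

We may also assume that the components of $\Sigma$ are the fibers of the components of the total divisor of the family. This lets us identify divisors supported on $\Sigma$ on different fibers.

\textbf{Step 2.} \emph{We express $X$ as a canonical model.}

Write $B_W=B_W^+-B_W^-$, with effective parts having no common component. The divisor $\varphi^*A$ is effective and supported on $\Sigma$. For a small rational $s>0$, depending on $A$, we thus have
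\[
0\leq\Theta:=B_W^++s\varphi^*A\leq(1-\epsilon/2)\Sigma,
\qquad K_W+\Theta\sim_\QQ s\varphi^*A+B_W^-.
\]
As $\varphi$ is a birational contraction and $B_W^-$ is $\varphi$-exceptional, pullback and pushforward of sections give
\[
g_*\OO_W\bigl(m(s\varphi^*A+B_W^-)\bigr)=f_*\OO_X(msA)
\]
for sufficiently divisible $m$. Hence $\varphi\colon W\drar X$ is the canonical model of $(W,\Theta)$ over $Z$.

\textbf{Step 3.} \emph{Only finitely many families of canonical models occur.}

Let $\mathcal P$ be the set of $\RR$-divisors $0\leq\Theta'\leq(1-\epsilon/2)\Sigma$ such that $K_W+\Theta'$ is numerically equivalent to an effective $\RR$-divisor supported on $\Sigma$. It is a rational polytope containing $\Theta$. It is the same on all geometric fibers, because numerical triviality is deformation invariant in smooth projective families.

Apply Theorem~\ref{thm:geography} to $\mathcal P$ on the geometric generic fiber. For each of the resulting polytopes $\mathcal Q$, with model $\psi\colon W\drar Y$ and vertices $\Theta_j$, put $L_j=\psi_*(K_W+\Theta_j)$. For each nonempty set $I$ of vertices, let $Y\to X_{\mathcal Q,I}$ be the contraction over $Z$ defined by $\sum_{j\in I}L_j$. Spread out these finitely many varieties and maps, together with the conclusions of Theorem~\ref{thm:geography} at the vertices.

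Return to the given closed fiber. Choose $\mathcal Q$ containing $\Theta$, and write $\Theta=\sum_{j\in I}\lambda_j\Theta_j$ with positive rational $\lambda_j$ of sum $1$. By linearity, $K_W+\Theta$ and $\sum_{j\in I}\lambda_jL_j$ have the same relative section ring in sufficiently divisible degrees. So $X$ is the target of the contraction defined by $\sum_{j\in I}\lambda_jL_j$. Each $L_j$ is semiample over $Z$. Therefore a curve in a fiber over $Z$ is contracted exactly when every $L_j$ with $j\in I$ has degree zero on it, and this does not depend on the $\lambda_j$.

It follows that $\varphi$ is a fiber of one of the finitely many families $W\drar X_{\mathcal Q,I}$. Finally, $\Supp(B+A)$ is a union of images of components of $\Sigma$, so it is bounded as well.
\end{proof}

\subsection{Boundedness of the bases}

\begin{theorem}\label{thm:bases}
Fix $N\geq1$. Let $(Z,B)$ be a klt pair with $Z$ rationally connected of dimension $d\leq3$ and $N(K_Z+B)\sim0$. Let $A$ be an ample $\QQ$-divisor on $Z$. Then there is $0\leq A'\sim_\QQ A$ such that $(Z,\Supp(B+A'))$ lies in a bounded set depending only on $N$.
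\end{theorem}

\begin{proof}
We may assume $N\geq2$. All log discrepancies of $(Z,B)$ are positive multiples of $1/N$. We argue by induction on $d$, for all $N$ at once. If $d\leq1$, then $Z$ is a point or $\mathbb P^1$, and we take $A'$ supported on at most one point. Assume $d\geq2$.

\textbf{Step 1.} \emph{The divisor $A$ determines a Fano type fibration.}

By \cite[Corollary~1.4.3]{BCHM10}, there is a crepant morphism $\mu\colon(\tilde Z,\tilde B)\to(Z,B)$, with $\tilde Z$ $\QQ$-factorial, that extracts exactly the exceptional divisors of log discrepancy less than $1$. Every $\mu$-exceptional divisor is a component of $\tilde B\geq0$. Moreover $\tilde Z$ is canonical and uniruled, so $K_{\tilde Z}$ is not pseudo-effective.

Let $t>0$ be the least real number such that $K_{\tilde Z}+t\mu^*A$ is pseudo-effective. This divisor is not big. Choose $0\leq\tilde A\sim_\QQ\mu^*A$ with $(\tilde Z,t\tilde A)$ klt. As $\tilde A$ is big, this pair has a good minimal model $\psi\colon\tilde Z\drar Y$ by \cite[Theorem~1.2 and Corollary~3.9.2]{BCHM10}. Put $A_Y=\psi_*\tilde A$ and $B_Y=\psi_*\tilde B$. Let $g\colon Y\to S$ be the contraction defined by $K_Y+tA_Y$, so that $\dim S<d$. Intersecting with a general curve in a general fiber shows that $t$ is rational. Thus
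\[
K_Y+tA_Y\sim_\QQ g^*A_S
\]
for an ample $\QQ$-divisor $A_S$, and $-K_Y$ is big over $S$. The pair $(Y,B_Y)$ is crepant to $(Z,B)$, so it is klt and $N(K_Y+B_Y)\sim0$.

\textbf{Step 2.} \emph{We choose $A_S\geq0$ so that $(Y,\Supp(B_Y+g^*A_S))$ is bounded.}

The variety $S$ is rationally connected. We can choose $A_S\geq0$ with $(S,\Supp A_S)$ bounded. This is clear if $\dim S\leq1$. If $\dim S=2$, then $d=3$, and it follows from Theorem~\ref{thm:adjunction} and induction.

Hence there is an effective very ample divisor $H$ on $S$ that contains $\Supp A_S$ and has $H^{\dim S}$ bounded. (If $S$ is a point, take $H=0$.) Let $H'\in|H|$ be general, and put $\Delta=B_Y+\frac12g^*H'$. Then $(Y,\Delta)$ is $\frac1N$-lc, its nonzero coefficients are at least $\frac1N$, and $K_Y+\Delta\sim_\QQ g^*(\frac12H)$. By Theorem~\ref{thm:birkar}, $(Y,\Supp\Delta)$ is bounded. The divisor $g^*H'$ is reduced, so it has bounded degree, and therefore so does $g^*H$. Since $\Supp g^*A_S\subset\Supp g^*H$, the claim follows.

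\textbf{Step 3.} \emph{We construct $A'$.}

As $\psi$ is a minimal model, there is a $\psi$-exceptional divisor $E\geq0$ with $K_{\tilde Z}+t\tilde A\sim_\QQ\psi^*g^*A_S+E$. Using $-K_{\tilde Z}\sim_\QQ\tilde B$, we obtain
\[
A\sim_\QQ A':=\tfrac1t\,\mu_*\bigl(\tilde B+\psi^*g^*A_S+E\bigr)\geq0.
\]
Put $\varphi=\mu\circ\psi^{-1}\colon Y\drar Z$ and $\Sigma=\Supp(B_Y+g^*A_S)$. The strict transform of $\Supp(B+A')$ on $Y$ lies in $\Sigma$. A $\varphi$-exceptional divisor is the transform of a $\mu$-exceptional one, so it is a component of $B_Y$. Proposition~\ref{prop:criterion}, applied over a point, now bounds $(Z,\Supp(B+A'))$.
\end{proof}

\subsection{Birational boundedness of the fibrations}

In this subsection, $f\colon X\to Z$ runs through a set of elliptic fibrations such that
\begin{equation}\label{eq:setup}
X\text{ is canonical},\quad K_X\sim0,\quad H^2(X,\OO_X)=0,\quad\text{and the bases }Z\text{ are bounded}.
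\end{equation}
Let $K=\CC(Z)$, let $C$ be the generic fiber of $f$, and let $J$ be its Jacobian. For a prime divisor $P\subset Z$, let $R_P$ be the strict henselization of $\OO_{Z,P}$, and let $K_P$ be its fraction field.

\begin{lemma}\label{lem:jacobian}
We have $C(K_P)\neq\emptyset$ for every $P$. Moreover, $J$ has an equation $y^2=x^3+ax+b$ with $a,b\in K$ such that the triples $(Z,a,b)$ are bounded.
\end{lemma}

\begin{proof}
Replace $X$ by a terminalization, which is smooth in codimension $2$. Then $X\times_Z\Spec R_P$ is regular with trivial canonical sheaf, so it is a minimal genus one fibration. If its closed fiber is $mF$, where $m$ is the multiplicity, Kodaira's formula identifies the canonical sheaf with $\OO((m-1)F)$. Hence $m=1$. By Kodaira's classification the fiber has a reduced component, and Hensel's lemma gives a section. In particular, $X\times_Z\Spec R_P$ is the minimal regular model of $J$ over $R_P$.

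Let $\omega$ generate $\omega_X$. By spreading out, choose a nonzero rational top form $\sigma$ on $Z$ whose zeros and poles have bounded degree. The quotient $\omega/\sigma$ is a regular differential on $C$, and so gives an invariant differential on $J$. Take the equation $y^2=x^3+ax+b$ for which this differential is $dx/y$.

Write $\sigma=u\sigma_0$, where $\sigma_0$ generates $\omega_Z$ at the generic point of $P$. Then $u\,dx/y$ generates the relative canonical sheaf of the minimal regular model. It is therefore the differential of a minimal Weierstrass equation over $R_P$; see \cite[\S9.4]{Liu02}. The coefficients of that equation are $u^{-4}a$ and $u^{-6}b$, so these are regular at $P$. Thus $a$ and $b$ are sections of $\OO_Z(-4\dv\sigma)$ and $\OO_Z(-6\dv\sigma)$. Their polar divisors have bounded degree, and the lemma follows.
\end{proof}

Let $U\subset Z$ be the open set where $Z$ is smooth, $a$ and $b$ are regular, and $4a^3+27b^2\neq0$. The equation defines an elliptic curve $J_U\to U$. Let $V$ be its local system of period lattices, so that its torsion points form the local system $V\otimes\QQ/\ZZ$. For each prime divisor $P\subset Z\setminus U$, let $\gamma_P\in\pi_1(U)$ be a small loop around a general point of $P$. We call a class in $H^1(U,V\otimes\Lambda)=H^1(\pi_1(U),V\otimes\Lambda)$ \emph{parabolic} if it restricts to zero on every subgroup $\langle\gamma_P\rangle$. Here $\Lambda$ is any abelian group.

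\begin{lemma}\label{lem:order}
There is an integer $N\geq1$, independent of $f$, that kills the class $[C]\in H^1(K,J)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The class $[C]$ comes from a parabolic class $\xi\in H^1(U,V\otimes\QQ/\ZZ)$.}

Consider the Kummer sequence
\begin{equation}\label{eq:kummer}
0\to J(K)\otimes\QQ/\ZZ\to H^1(K,J_{\rm tors})\to H^1(K,J)\to0,
\end{equation}
and let $\xi$ be any lift of $[C]$. The $R_P$-points of the identity component of the N\'eron model form a subgroup of finite index in $J(K_P)$, and this subgroup is divisible by Hensel's lemma. So $J(K_P)\otimes\QQ/\ZZ=0$. Since $C(K_P)\neq\emptyset$, the sequence \eqref{eq:kummer} over $K_P$ shows that $\xi$ vanishes on the inertia groups at every $P$.

If $P$ meets $U$, inertia acts trivially on $J_{\rm tors}$, so a cocycle representing $\xi$ is zero on it. By purity of the branch locus, the cocycle factors through the \'etale fundamental group of $U$. For the remaining $P$, the loop $\gamma_P$ lies in the image of an inertia group. Hence $\xi$ is parabolic.

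\textbf{Step 2.} \emph{For a uniform $N$, the class $N\xi$ lifts to a parabolic class $\beta\in H^1(U,V\otimes\QQ)$.}

Spread out a log resolution of $(Z,Z\setminus U)$ over the family given by Lemma~\ref{lem:jacobian}. Log smooth projective families are topologically locally trivial. Hence the data $(\pi_1(U),V,\{\gamma_P\})$ fall into finitely many isomorphism types. Fix one of them, and a finite presentation of $\pi_1(U)$.

A cocycle $c$ is given by its values on the generators, subject to linear equations coming from the relations. Its class is parabolic if and only if the further equations $c(\gamma_P)=(\gamma_P-1)v_P$ have solutions $v_P\in V\otimes\Lambda$. Thus there is an integer matrix $\Phi$, independent of $\Lambda$, such that $\ker(\Phi\otimes\Lambda)$ maps naturally onto the group of parabolic classes.

Let $N$ kill the torsion of the cokernel of $\Phi$. Represent $\xi$ by a rational vector $v$ with $\Phi v$ integral. Then $N\Phi v=\Phi w$ for some integral vector $w$. The vector $Nv-w\in\ker(\Phi\otimes\QQ)$ gives the required lift $\beta$. Taking a common multiple over the finitely many types makes $N$ uniform.

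\textbf{Step 3.} \emph{The class $\beta$ comes from $J(K)\otimes\QQ$.}

Let $IC$ be the intersection complex of $V\otimes\QQ$ on $Z$, normalized to begin in degree $0$. Then $\mathbb H^1(Z,IC)$ is the group of parabolic classes. To see this, choose a smooth open set $Z^+\supset U$ whose complement has codimension at least $2$, such that $Z^+\setminus U$ is a smooth divisor. Let $j\colon U\to Z^+$ be the inclusion. Then $IC|_{Z^+}=j_*(V\otimes\QQ)$, and the Leray sequence of $j$ identifies the $H^1$ of this sheaf with the parabolic classes. Deligne's construction extends $IC$ over a stratum of codimension $k\geq2$ by a derived direct image followed by $\tau_{\leq k-1}$. Neither operation changes $\mathbb H^1$.

Let $X'\to X$ be a resolution, and let $h\colon X'\to Z$ be the induced map. Choose a dense open set $U'\subset U$ over which $h$ is smooth and $J_U$ is the relative $\Pic^0$. Thus $V=R^1h_*\ZZ$ on $U'$. By the decomposition theorem \cite[Th\'eor\`eme~6.2.5]{BBD82}, $IC[-1]$ is a direct summand of $Rh_*\QQ$. So there is a class in $H^2(X',\QQ)$ that vanishes on the general fiber and induces $\beta|_{U'}\in H^1(U',R^1h_*\QQ)$. Since $H^2(X',\OO_{X'})=0$, a nonzero multiple of this class is the first Chern class of a line bundle. That line bundle has degree zero on the smooth fibers, so it defines a section $s$ of $J_U$ over $U'$.

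Let $\delta(s)\in H^1(U',V)$ be the class given by the monodromy of a logarithm of $s$. Up to sign, it is the class induced by the first Chern class of the line bundle; see \cite[\S8.2.2]{Voi03}. Hence $\beta|_{U'}=\delta(s)/m$ for some integer $m\neq0$. Modulo $V$, the class $\delta(s)/m$ records the monodromy of an $m$-th division point of $s$. That is, it is the image of $s\otimes\frac1m$ in \eqref{eq:kummer}. So $N\xi$ comes from $J(K)\otimes\QQ/\ZZ$, and $N[C]=0$.
\end{proof}

\begin{proposition}\label{prop:birational}
Under the assumptions \eqref{eq:setup}, each $X$ is birational over $Z$ to a smooth projective variety $W$ such that the morphisms $W\to Z$ are bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:order}, $\Pic^N_{C/K}\simeq J$. So $x\mapsto\OO_C(Nx)$ defines a morphism $C\to J$ of degree $N^2$. Over $K_P$, the curve $C$ has a point, and this morphism becomes multiplication by $N$ followed by a translation. If $P$ meets $U$, both maps extend to finite \'etale maps over $R_P$. By purity, the normalization of $J_U$ in $\CC(X)$ is an \'etale cover of $J_U$ of degree $N^2$.

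By Lemma~\ref{lem:jacobian} and spreading out, we may assume that the varieties $J_U$ are the fibers of the complement of a relative normal crossing divisor in a smooth projective family. Specialization identifies the \'etale fundamental groups of the geometric fibers \cite[Expos\'e~XIII]{SGA1}, and these groups are topologically finitely generated. So the geometric generic fiber has finitely many \'etale covers of degree $N^2$, and they specialize to all such covers of every closed fiber. Choose for each connected one a smooth projective model mapping to $Z$, and spread it out.
\end{proof}

\section{Proof of the main statements}

\subsection{Elliptic fibrations over bounded bases}

\begin{theorem}\label{thm:elliptic}
Consider a set of elliptic fibrations $f\colon X\to Z$ such that $X$ is canonical, $K_X\sim0$, and $h^1(X,\OO_X)=h^2(X,\OO_X)=0$. If the bases $Z$ are bounded, then so are the morphisms $f\colon X\to Z$.
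\end{theorem}

\begin{proof}
Let $g\colon W\to Z$ be given by Proposition~\ref{prop:birational}, and let $C$ be its generic fiber. We construct a bounded divisor $\Sigma$ on $W$ to which Proposition~\ref{prop:criterion} applies.

\textbf{Step 1.} \emph{We define $\Sigma$.}

By spreading out, we may assume that $W$ and a resolution $Z'$ of $Z$ vary in smooth projective families. By Hodge symmetry, $W$ has no holomorphic $1$-forms or $2$-forms. The same is true of $Z'$, because $W$ dominates it. Hodge numbers are constant in these families, so $\Pic\otimes\QQ=H^2(-,\QQ)$ on every fiber. Therefore a basis of $\Pic\otimes\QQ$ on the geometric generic fiber spreads out to a basis on every closed fiber.

We make the following choices on the geometric generic fiber and spread them out.
\begin{itemize}
\item An effective ample Cartier divisor $S$ on $Z$ such that $Z\setminus S$ is smooth, $g$ is smooth over $Z\setminus S$, and $S$ contains the images of divisors forming a basis of $\Pic(Z')\otimes\QQ$. Then $\Cl(Z\setminus S)\otimes\QQ=0$ on every fiber.
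\item Integral divisors $H,G_1,\dots,G_r$ forming a basis of $\Pic(W)\otimes\QQ$, such that $H$ has degree $e>0$ on $C$ and each $G_i$ has degree $0$ on $C$.
\item For each $I\subset\{1,\dots,r\}$, an effective divisor
\[
D_I\sim H+e\sum_{i\in I}G_i+m\,g^*S,\qquad m\gg0.
\]
It exists because a line bundle of positive degree on $C$ has a section and $S$ is ample.
\end{itemize}
Put $\Sigma=\Supp(g^*S+\sum_ID_I)$. The triples $(W,\Sigma,g)$ are bounded.

Over $Z\setminus S$, the fibers of $g$ are smooth and connected. So there every vertical divisor is a pullback, hence $\QQ$-linearly trivial. After adding a multiple of $g^*S$, any vertical divisor on $W$ is therefore $\QQ$-linearly equivalent to an effective one supported on $g^{-1}(S)$.

\textbf{Step 2.} \emph{Every birational map $\varphi\colon W\drar X$ over $Z$ is a birational contraction whose exceptional divisors lie in $g^{-1}(S)$.}

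Since $X$ is canonical, a generator of $\omega_X$ is a regular form on the smooth variety $W$. So it vanishes along every divisor exceptional over $W$. It vanishes along no divisor of $X$, and hence $\varphi$ is a birational contraction.

The map $\varphi$ is an isomorphism on generic fibers, so it contracts no horizontal divisor. Let $E\not\subset g^{-1}(S)$ be a vertical prime divisor. Then $P=g(E)$ is a prime divisor, and $E$ is the only prime divisor of $W$ with image $P$. Some prime divisor of $X$ has image $P$, and it appears on $W$. It must be $E$, so $E$ is not contracted.

\textbf{Step 3.} \emph{We choose $\varphi$ by translating.}

Let $A$ be an ample divisor on $X$, and let $\varphi_0\colon W\drar X$ be a birational map over $Z$. After rescaling $A$, we have $\varphi_0^*A\sim_\QQ H+\sum_i\lambda_iG_i$ with $\lambda_i\in\QQ$.

The class $G_i|_C$ is a rational point of the Jacobian of $C$. Translation by this point is a birational self-map $\tau_i$ of $W$ over $Z$. It satisfies $\tau_i^*L=L-eG_i|_C$ for every $L\in\Pic(C)\otimes\QQ$ of degree $e$. Put
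\[
\varphi=\varphi_0\circ\tau_1^{\lfloor\lambda_1/e\rfloor}\circ\dots\circ\tau_r^{\lfloor\lambda_r/e\rfloor}.
\]
Then $(\varphi^*A)|_C\sim_\QQ(H+\sum_i\lambda_i'G_i)|_C$ with $0\leq\lambda_i'<e$. This class is a rational convex combination of the classes $D_I|_C$. So $\varphi^*A$ is $\QQ$-linearly equivalent to an effective combination of the $D_I$ plus a vertical divisor. By the last paragraph of Step~1, there are $c\in\QQ$ and an effective divisor $D$ supported on $\Sigma$ such that
\[
D\sim_\QQ\varphi^*A+c\,g^*S.
\]
The divisor $A'=\varphi_*D\sim_\QQ A+c\,f^*S$ is effective and $f$-ample, and its strict transform lies in $\Sigma$. By Step~2, so do the $\varphi$-exceptional divisors. Proposition~\ref{prop:criterion}, applied to $(X,0)$ and $A'$, completes the proof.
\end{proof}

\subsection{Elliptic Calabi--Yau 4-folds}

\begin{theorem}\label{thm:main}
The set of elliptic fibrations $f\colon X\to Z$ with $X$ a Calabi--Yau 4-fold is bounded. In particular, the varieties $X$ are fibers of finitely many projective families.
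\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rc}, the 3-fold $Z$ is rationally connected. By Theorem~\ref{thm:adjunction}, there is a klt pair $(Z,B_Z)$ with $N'(K_Z+B_Z)\sim0$, where $N'$ is an absolute constant. Hence the bases are bounded by Theorem~\ref{thm:bases}. Since $h^1(X,\OO_X)=h^2(X,\OO_X)=0$, Theorem~\ref{thm:elliptic} applies.
\end{proof}

\end{document}
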